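\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cf}{\varphi}
\newcommand{\diff}{\,{\rm d}}

\title{A Short Proof of the Strong Data Processing Inequality\\ for Additive Noise under a Moment Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that additive noise destroys a definite amount of information. Let $W\to X\to Y=X+Z$, where $\E|X|^p\le\gamma$ and the independent noise $Z$ has a density. Calmon, Polyanskiy and Wu proved that $I(W;X)\le t$ forces $I(W;Y)\le F_I(t)<t$ for every $t>0$ exactly when the support of the density overlaps each of its translates. We obtain their theorem, including its explicit constants, by revealing one coarse quantization of $X$ to the receiver. The argument consists of the chain rule and a comparison with a geometric distribution.

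We also give a short proof of their companion result, that $I(W;Y)$ can approach capacity only if $I(W;X)\to\infty$, under a weaker assumption on the noise. A single hypothesis test replaces their deconvolution estimates. For Gaussian noise both arguments improve the original exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

A strong data processing inequality (SDPI) says how much information a noisy channel must lose. The classical inequalities are linear: the channel shrinks a divergence by a fixed factor. They go back to Dobrushin~\cite{Dob56} for total variation and to Ahlswede and G\'acs~\cite{AG76} for KL-divergence and mutual information. The two factors were compared in~\cite{CIR93,CKZ98}; see~\cite{PW17} for a survey.

Throughout, $X$ and $Z$ are real-valued, $Z$ is independent of $(W,X)$, and $Y=X+Z$. Bounded inputs are governed by the contraction coefficient
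\begin{equation}\label{eq:eta}
\eta(A)\triangleq\sup\frac{D(P*P_Z\|Q*P_Z)}{D(P\|Q)},
\end{equation}
where $P,Q$ range over distributions on $[-A,A]$ with $0<D(P\|Q)<\infty$. The function $\eta$ is non-decreasing and at most $1$. By translation invariance, any interval of length $2A$ may replace $[-A,A]$. Taking $P=P_{X|W=w}$, $Q=P_X$ and averaging over $w$ gives
\begin{equation}\label{eq:linear}
I(W;Y)\le\eta(A)\,I(W;X)\qquad\text{if $X$ lies in an interval of length $2A$.}
\end{equation}

If only a moment of $X$ is bounded, no linear SDPI holds, even for Gaussian noise~\cite{PW16}. This led Calmon, Polyanskiy and Wu~\cite{CPW18} to the following curve.

\begin{defn}
For a convex set $\calP$ of input distributions and $0\le t<\infty$, let
\[
F_I(t)\triangleq\sup\{I(W;Y): I(W;X)\le t,\ P_X\in\calP\},\qquad C\triangleq\sup_{P_X\in\calP}I(X;Y).
\]
The \emph{diagonal} and \emph{horizontal} gaps are $g_d(t)\triangleq t-F_I(t)$ and $g_h(t)\triangleq C-F_I(t)$.
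\end{defn}

Their main result \cite[Theorem~2 and Corollary~2]{CPW18} concerns the constraint $\E|X|^p\le\gamma$ and noise with a density. It gives an explicit lower bound on $g_d$, and shows that $g_d(t)>0$ for all $t>0$ if and only if the support of the density meets each of its translates in positive measure.

The proof in \cite{CPW18}, the only earlier one we know, works at two scales. A truncation lemma first splits off the event $\{|X|>A\}$. On that event $X$ is quantized on a second, fine grid, whose cells have contraction coefficient at most $1/3$. The proof of another lemma bounds the entropy of the resulting conditioned lattice variable, and the two scales are then balanced.

\subsection{Overview of results}

One scale is enough. Cut the whole line into cells of length $2A$, one of them centered at the origin, and let $K$ be the index of the cell containing $X$. The chain rule and \eqref{eq:linear} give
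\begin{equation}\label{eq:key}
I(W;Y)\le\eta(A)\,I(W;X)+(1-\eta(A))\,H(K).
\end{equation}
The moment constraint makes $H(K)$ uniformly small for large $A$. Once $H(K)<t$, the right side is below $t$, however close $\eta(A)<1$ may be to $1$. This is Theorem~\ref{thm:diag}. It needs no truncation, no second grid and no density. The criterion and the explicit bound of \cite{CPW18} follow as Corollaries~\ref{cor:strict} and~\ref{cor:explicit}.

The ingredients are known. The fine-grid step of \cite{CPW18} already applies \eqref{eq:linear} cell by cell, in the form $I(W;Y)\le\eta I(W;X)+H(K)$. That form gives a gap only if $H(K)<(1-\eta)t$, which widening the cells need not achieve. The chain-rule computation that produces the weight $1-\eta$ is the basic step of the Evans--Schulman method~\cite{ES99}, as presented in \cite[Section~3]{PW17}. For total variation, a bound of the same affine shape is obtained by truncation in \cite[proof of Theorem~3]{PW16}. Our observation is that, with this weight kept, a single coarse quantizer does all the work.

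We treat the horizontal gap as well. Theorem~\ref{thm:horiz} bounds $I(W;X)$ from below by testing whether $X$ is close to a conditionally independent copy of itself. It implies \cite[Theorem~5]{CPW18}. For the Gaussian channel it gives $g_h(t)\ge\exp(-c(\gamma)e^{2t})$, whereas \cite[Theorem~3]{CPW18}, and its application to entropy-constrained capacity in~\cite{GST25}, have $e^{4t}$. The deconvolution and infinite-dimensional results of \cite{CPW18} are neither used nor reproved.

\subsection{Organization and notation}

Section~\ref{sec:diag} proves the main result. Section~\ref{sec:horiz}, which is independent of it, proves the horizontal bound, and Section~\ref{sec:gauss} evaluates both bounds for Gaussian noise. Appendix~\ref{app:dob} proves the one classical lemma used in Section~\ref{sec:diag}. Appendix~\ref{app:sing} extends the criterion to noise without a density.

\paragraph{Notation}
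Logarithms are natural. We write $*$ for convolution, $\Leb$ for Lebesgue measure, $\cf_U(\omega)=\E e^{i\omega U}$ for the characteristic function of $U$, and $\TV(P,Q)=\sup_E|P(E)-Q(E)|$.

\section{Diagonal bound for general additive noise}\label{sec:diag}

In this section $\calP=\{P_X:\E|X|^p\le\gamma\}$, where $p\ge1$ and $\gamma>0$.

\begin{thm}\label{thm:diag}
Let $Z$ have any distribution, and let $A>0$ satisfy $\epsilon\triangleq\gamma/A^p\le1/2$. Then for all $t\ge0$,
\begin{equation}\label{eq:diag}
g_d(t)\ge(1-\eta(A))\Big(t-\epsilon\log\frac7\epsilon\Big).
\end{equation}
\end{thm}

\begin{cor}[{\cite[Corollary~2]{CPW18}}]\label{cor:strict}
Let $Z$ have a density $f$, and put $S=\{z:f(z)>0\}$. Then these conditions are equivalent:
\begin{enumerate}[(a)]
\item $F_I(t)<t$ for all $t>0$;
\item $\Leb(S\cap(S+x))>0$ for all $x\in\R$;
\item $\eta(A)<1$ for all $A>0$.
\end{enumerate}
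\end{cor}

\begin{cor}[{\cite[Theorem~2]{CPW18}}]\label{cor:explicit}
Let $Z$ have a density and let $t>0$. Then
\begin{align}
\alpha^*&\triangleq\inf\{\alpha>0:\eta(1/(2\alpha))\le1/3\},\nonumber\\
A^*&\triangleq\inf\big\{A>0:\ 18\gamma A^{-p}\log A^p\le t,\ \ A^p\ge\max\{e,2\gamma,\alpha^*e^3/\gamma\}\big\}\label{eq:Astar}
\end{align}
are finite, and $g_d(t)\ge\frac12(1-\eta(A^*))\,t$.
\end{cor}

The last bound is positive for all $t>0$ exactly when (a)--(c) hold: its positivity follows from (c) and implies (a).

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Let $I(W;X)\le t$ and $\E|X|^p\le\gamma$, and write $\eta=\eta(A)$. Let $K$ be the integer nearest to $X/(2A)$, with ties broken toward zero. Given $K$, the input lies in an interval of length $2A$, while $Z$ keeps its law and stays independent of $(W,X)$. So \eqref{eq:linear} applies conditionally on $K$. Since $K$ is a function of $X$, we have $I(W;X|K)=I(W;X)-I(W;K)$, and therefore
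\begin{align*}
I(W;Y)&\le I(W;K)+I(W;Y|K)\\
&\le I(W;K)+\eta\,\big(I(W;X)-I(W;K)\big)\\
&\le\eta t+(1-\eta)H(K).
\end{align*}

It remains to bound $H(K)$. If $|X|\le A$ then $K=0$, and otherwise $|K|\le\frac{|X|}{2A}+\frac12\le\frac{|X|}{A}$. In both cases $|K|\le|X/A|^p$, so $\E|K|\le\epsilon$. Comparing the law of $K$ with the probability distribution $q(k)=\frac1{1+\epsilon}\big(\frac{\epsilon}{2+\epsilon}\big)^{|k|}$ on the integers gives
\[
H(K)\le\E\log\frac1{q(K)}\le\log(1+\epsilon)+\epsilon\log\frac{2+\epsilon}{\epsilon}\le\epsilon\log\frac7\epsilon,
\]
because $\log(1+\epsilon)\le\epsilon$ and $e(2+\epsilon)\le5e/2<7$.
\end{proof}

To decide when $\eta(A)<1$, put $\theta(x)\triangleq\TV(P_Z,P_{Z+x})$. As in \cite{CPW18}, we use the classical comparison with Dobrushin's coefficient. Its proof is included in Appendix~\ref{app:dob}.

\begin{lem}[\cite{CIR93,CKZ98}]\label{lem:dob}
For any noise distribution, $\eta(A)\le\sup_{|x|\le2A}\theta(x)$.
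\end{lem}

If $Z$ has a density $f$, then $1-\theta$ equals the overlap
\begin{equation}\label{eq:overlap}
\beta(x)\triangleq\int\min\{f(z),f(z-x)\}\diff z.
\end{equation}
The function $\beta$ is continuous, because translation is continuous in $L^1$. It is positive at $x$ if and only if $\Leb(S\cap(S+x))>0$.

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
(b)$\Rightarrow$(c). The positive continuous function $\beta$ has a positive minimum on $[-2A,2A]$. Apply Lemma~\ref{lem:dob}.

(c)$\Rightarrow$(a). In \eqref{eq:diag}, take $A$ so large that $\epsilon\log(7/\epsilon)<t$.

(a)$\Rightarrow$(b). We use the example from \cite{CPW18}. Suppose $\Leb(S\cap(S+x))=0$. Let $W$ be a non-constant $\{0,1\}$-valued variable with $|x|^p\,\Pr[W=1]\le\gamma$, and let $X=xW$. Then $W=\mathbf 1\{Y\notin S\}$ almost surely, so $F_I(t)=t$ at $t=H(W)>0$.
\end{proof}

The criterion is now proved. The next proof only translates \eqref{eq:diag} into the parameters of \cite{CPW18}.

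\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Lemma~\ref{lem:dob} and the continuity of $\theta$ give $\eta(0+)=0$, so $\alpha^*<\infty$. If $\alpha^*=0$, then $\eta\le1/3$ everywhere, and letting $A\to\infty$ in \eqref{eq:diag} gives $g_d(t)\ge2t/3$. In all cases $A^*$ is finite and every $A\ge A^*$ satisfies the constraints in \eqref{eq:Astar}, since $u^{-1}\log u$ decreases continuously to $0$ on $[e,\infty)$.

For $\alpha^*>0$, take $A=\max\{A^*,1/(4\alpha^*)\}$. Since $\eta(1/(4\alpha^*))\le1/3$, we have $1-\eta(A)\ge\frac23(1-\eta(A^*))$. Moreover $1/\gamma\le A^p/(\alpha^*e^3)\le4e^{-3}A^{p+1}$ and $A^p\ge e$, so
\[
\frac7\epsilon=\frac{7A^p}{\gamma}\le28e^{-3}A^{2p+1}\le A^{4p},
\qquad\text{hence}\qquad
\epsilon\log\frac7\epsilon\le4\gamma A^{-p}\log A^p\le\frac{2t}9.
\]
Now \eqref{eq:diag} gives the claim, because $\frac23\cdot\frac79>\frac12$.
\end{proof}

\section{Horizontal bound for general additive noise}\label{sec:horiz}

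Now let $\calP$ be any convex set whose capacity $C\in(0,\infty)$ is attained at some $P_{X^*}\in\calP$. For $T>0$, let $\Omega$ be a random frequency with the triangular density $\frac1T(1-|\omega|/T)^+$. Its characteristic function is the Fej\'er kernel
\[
v_T(x)\triangleq\E e^{i\Omega x}=\Big(\frac{\sin(Tx/2)}{Tx/2}\Big)^2\in[0,1].
\]

\begin{thm}\label{thm:horiz}
Let $Z$ have any distribution. For $\epsilon,T>0$ put
\[
b=\E|\cf_{X^*}(\Omega)|^2,\qquad\delta=\E\min\Big\{1,\frac{\sqrt{8\epsilon}}{|\cf_Z(\Omega)|}\Big\},
\]
where the minimum is $1$ at zeros of $\cf_Z$. If $P_X\in\calP$ and $I(W;Y)\ge C-\epsilon$, then
\begin{equation}\label{eq:horiz}
I(W;X)\ge(1-\delta)\log\frac1{b+\delta}-\log2.
\end{equation}
\end{thm}

\begin{cor}\label{cor:horiz}
There is a decreasing $\rho:(0,C)\to(0,\infty)$ such that $I(W;X)\ge\rho(\epsilon)$ whenever $P_X\in\calP$ and $I(W;Y)\ge C-\epsilon$. It satisfies $\rho(0+)=\infty$ provided $X^*$ has no atoms and
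\begin{equation}\label{eq:zeros}
\liminf_{T\to\infty}\frac1T\Leb\{\omega\in[-T,T]:\cf_Z(\omega)=0\}=0.
\end{equation}
\end{cor}

\begin{remark}
This contains \cite[Theorem~5]{CPW18}. There $Z$ must have a bounded density, and $\Leb\{|\omega|\le g_1(u):|\cf_Z(\omega)|\le\sqrt u\}\le\sqrt{g_1(u)}$ must hold on $(0,1]$ for some $g_1$ with $g_1(0+)=\infty$. Taking $T=g_1(u)$ and $u\to0$ gives \eqref{eq:zeros}. The starting point \eqref{eq:split} below, and the use of Pinsker's inequality and of the Fej\'er kernel, come from \cite{CPW18}. What we add is the standard device of a conditionally independent copy, which avoids arguing separately for each value of $W$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:horiz}]
The saddle-point property of capacity~\cite{Kem74} states that $I(X;Y)+D(P_{X+Z}\|P_{X^*+Z})\le C$ for every $P_X\in\calP$. Since $I(X;Y)=I(W;Y)+I(X;Y|W)$,
\begin{equation}\label{eq:split}
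I(X;Y|W)+D(P_{X+Z}\|P_{X^*+Z})\le\epsilon.
\end{equation}
Let $X'$ be a conditionally independent copy of $X$ given $W$, with $Z$ independent of $(W,X,X')$. Data processing under the map $(w,x,y)\mapsto y-x$ yields
\[
D(P_Z\|P_{X'-X+Z})\le D(P_{W,X,X+Z}\|P_{W,X,X'+Z})=I(X;Y|W)\le\epsilon.
\]
By Pinsker's inequality, two laws at divergence at most $\epsilon$ have characteristic functions within $\sqrt{2\epsilon}$ of each other. Hence, at every frequency,
\[
|\cf_Z|\,|1-\cf_{X'-X}|\le\sqrt{2\epsilon},\qquad
|\cf_Z|\,\big||\cf_X|^2-|\cf_{X^*}|^2\big|\le2|\cf_Z|\,|\cf_X-\cf_{X^*}|\le\sqrt{8\epsilon}.
\]
The functions $\cf_{X'-X}(\omega)=\E\big|\E[e^{i\omega X}|W]\big|^2$, $|\cf_X|^2$ and $|\cf_{X^*}|^2$ take values in $[0,1]$. Averaging over $\Omega$ therefore gives
\[
p_1\triangleq\E\cf_{X'-X}(\Omega)\ge1-\delta,\qquad p_0\triangleq\E|\cf_X(\Omega)|^2\le b+\delta.
\]
Consider the test that accepts a pair $(x,x')$ with probability $v_T(x'-x)$. By Fubini's theorem it accepts with probability $p_1$ under $P_{XX'}$ and with probability $p_0$ under $P_X\times P_{X'}$. Data processing now gives
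\[
I(W;X)\ge I(X';X)\ge D(\mathrm{Ber}(p_1)\|\mathrm{Ber}(p_0))\ge p_1\log\frac1{p_0}-\log2,
\]
and \eqref{eq:horiz} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horiz}]
Let $r(\epsilon)=\inf\{I(W;X):P_X\in\calP,\ I(W;Y)\ge C-\epsilon\}$. This function is non-increasing and at least $C-\epsilon$. So $\rho(\epsilon)=(1-\epsilon/C)\min\{r(\epsilon),1/\epsilon\}$ proves the first claim.

Let $X_1^*,X_2^*$ be independent copies of an atomless $X^*$. By bounded convergence, $b=\E v_T(X_1^*-X_2^*)\to\Pr[X_1^*=X_2^*]=0$ as $T\to\infty$. For fixed $T$ and $\epsilon\to0$,
\[
\delta\to\Pr[\cf_Z(\Omega)=0]\le\frac1T\Leb\{\omega\in[-T,T]:\cf_Z(\omega)=0\}.
\]
Under \eqref{eq:zeros} we can thus make $b+\delta$ arbitrarily small by choosing first $T$ and then $\epsilon$. By \eqref{eq:horiz}, $r(0+)=\infty$, and so $\rho(0+)=\infty$.
\end{proof}

\section{Diagonal and horizontal bounds for Gaussian channels}\label{sec:gauss}

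Let $Z\sim\calN(0,1)$ and $\calP=\{P_X:\E X^2\le\gamma\}$, so that $X^*\sim\calN(0,\gamma)$.

\begin{cor}\label{cor:gauss}
With $\kappa=1+\sqrt{\pi/\gamma}$,
\begin{align}
g_d(t)&\ge\exp\Big(-\big(\tfrac12+o(1)\big)\frac\gamma t\log\frac1t\Big)&&\text{as }t\to0,\label{eq:gd-gauss}\\
g_h(t)&\ge\exp\big(-18\kappa^2e^{2t}\big)&&\text{for all }t\ge0.\label{eq:gh-gauss}
\end{align}
\end{cor}

\begin{proof}
Here $\theta(x)=\Pr[|Z|\le|x|/2]$, so Theorem~\ref{thm:diag} and Lemma~\ref{lem:dob} give
\[
g_d(t)\ge\Pr\big[|Z|>\sqrt{\gamma/\epsilon}\,\big]\Big(t-\epsilon\log\frac7\epsilon\Big),\qquad0<\epsilon\le\tfrac12.
\]
Take $\epsilon=ct/\log(1/t)$ with $0<c<1$ fixed. The first factor is $\exp(-(1+o(1))\gamma/(2\epsilon))$ and the second is $(1-c+o(1))t$. Letting $c\uparrow1$ proves \eqref{eq:gd-gauss}.

For \eqref{eq:gh-gauss}, apply Theorem~\ref{thm:horiz} with $T=3\kappa e^t\ge3$ and $\epsilon=e^{-2T^2}$. Then $\delta\le\sqrt8e^{-T^2/2}\le1/T$ and $b\le\frac1T\int e^{-\gamma\omega^2}\diff\omega=(\kappa-1)/T$. Thus $I(W;Y)\ge C-\epsilon$ implies
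\[
I(W;X)\ge\Big(1-\frac1T\Big)\log\frac T\kappa-\log2\ge t+\log\frac32-\frac{\log T}{T}>t,
\]
because $(\log T)/T\le1/e<\log\frac32$. Hence $F_I(t)\le C-\epsilon$.
\end{proof}

\begin{remark}
In \cite[Corollary~1]{CPW18} the constant $\frac12$ of \eqref{eq:gd-gauss} is $1$. The sharpness asserted in \cite[Remark~2]{CPW18} therefore holds only for the order of the exponent. The error estimate for the two-point input used there has the constant $\frac18$.
\end{remark}

\appendix

\section{Comparison with Dobrushin's coefficient}\label{app:dob}

The following argument is that of \cite{CIR93,CKZ98}, specialized to additive noise.

\begin{proof}[Proof of Lemma~\ref{lem:dob}]
Put $\tau=\sup_{|x|\le2A}\theta(x)$. For a finite signed measure $\nu$, let $m(\nu)$ be the smaller of the masses of its positive and negative parts. If $P\ll Q$, then
\begin{equation}\label{eq:rep}
D(P\|Q)=\int_0^\infty m(P-sQ)\,\frac{\diff s}{s}.
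\end{equation}
To see this, put $r={\rm d}P/{\rm d}Q$ in the identity $r\log r-r+1=\int_0^1(s-r)^+\frac{\diff s}s+\int_1^\infty(r-s)^+\frac{\diff s}s$ and integrate against $Q$. By \eqref{eq:rep}, it suffices to prove $m(\nu*P_Z)\le\tau\,m(\nu)$ for $\nu$ on $[-A,A]$.

Write the Jordan decomposition as $\nu=aR-a'R'$, with $R,R'$ probability measures on $[-A,A]$, so that $m\triangleq m(\nu)=\min\{a,a'\}$. By convexity, $\TV(R*P_Z,R'*P_Z)\le\tau$. So the common part $\lambda=(R*P_Z)\wedge(R'*P_Z)$ has mass at least $1-\tau$. Then
\[
\nu*P_Z=(aR*P_Z-m\lambda)-(a'R'*P_Z-m\lambda)
\]
is a difference of two non-negative measures, one of which has mass at most $m-m(1-\tau)=\tau m$. The claim follows from the minimality of the Jordan decomposition.
\end{proof}

\section{Noise without a density}\label{app:sing}

Absolute continuity is a standing assumption in \cite[Theorem~2]{CPW18}, but strict contraction does not require it.

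\begin{cor}
Corollary~\ref{cor:strict} holds for every $P_Z$, if $f$ denotes the density of the absolutely continuous part of $P_Z$.
\end{cor}

\begin{proof}
The overlap $\beta$ in \eqref{eq:overlap} is still continuous, and $\theta\le1-\beta$. So (b)$\Rightarrow$(c)$\Rightarrow$(a) as before.

Let $N$ be a Borel null set carrying the singular part of $P_Z$. By Fubini's theorem, $P_Z(N+x)=P_Z(N-x)=0$ for almost every $x$. For such $x$ the measure $P_Z\wedge P_{Z+x}$ vanishes on $N\cup(N+x)$, so $\theta(x)=1-\beta(x)$. If (b) fails at $x_0$, there are therefore $x_n\to x_0$ with $\theta(x_n)\to1$. Fix a non-constant $\{0,1\}$-valued $W$ with $\sup_n|x_n|^p\,\Pr[W=1]\le\gamma$. It can be decoded from $x_nW+Z$ with error probability tending to zero. Fano's inequality gives $I(W;x_nW+Z)\to H(W)$, so (a) fails at $t=H(W)$.
\end{proof}

\begin{thebibliography}{CPW18}

\bibitem[AG76]{AG76}
R.~Ahlswede and P.~G\'acs.
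Spreading of sets in product spaces and hypercontraction of the Markov operator.
\emph{Ann. Probab.}, 4(6):925--939, 1976.

\bibitem[CIR$^+$93]{CIR93}
J.~E. Cohen, Y.~Iwasa, Gh.~Rautu, M.~B. Ruskai, E.~Seneta, and Gh.~Zb\u{a}ganu.
Relative entropy under mappings by stochastic matrices.
\emph{Linear Algebra Appl.}, 179:211--235, 1993.

\bibitem[CKZ98]{CKZ98}
J.~E. Cohen, J.~H.~B. Kemperman, and Gh.~Zb\u{a}ganu.
\emph{Comparisons of Stochastic Matrices with Applications in Information Theory, Statistics, Economics and Population Sciences}.
Birkh\"auser, 1998.

\bibitem[CPW18]{CPW18}
F.~P. Calmon, Y.~Polyanskiy, and Y.~Wu.
Strong data processing inequalities for input constrained additive noise channels.
\emph{IEEE Trans. Inf. Theory}, 64(3):1879--1892, 2018. arXiv:1512.06429.

\bibitem[Dob56]{Dob56}
R.~L. Dobrushin.
Central limit theorem for nonstationary Markov chains.~I.
\emph{Theory Probab. Appl.}, 1(1):65--80, 1956.

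\bibitem[ES99]{ES99}
W.~S. Evans and L.~J. Schulman.
Signal propagation and noisy circuits.
\emph{IEEE Trans. Inf. Theory}, 45(7):2367--2373, 1999.

\bibitem[GST25]{GST25}
A.~Girish, S.~Shamai, and E.~Telatar.
On entropy-constrained Gaussian channel capacity via the moment problem.
arXiv:2501.13814, 2025.

\bibitem[Kem74]{Kem74}
J.~H.~B. Kemperman.
On the Shannon capacity of an arbitrary channel.
\emph{Indag. Math. (Proceedings)}, 77(2):101--115, 1974.

\bibitem[PW16]{PW16}
Y.~Polyanskiy and Y.~Wu.
Dissipation of information in channels with input constraints.
\emph{IEEE Trans. Inf. Theory}, 62(1):35--55, 2016. arXiv:1405.3629.

\bibitem[PW17]{PW17}
Y.~Polyanskiy and Y.~Wu.
Strong data-processing inequalities for channels and Bayesian networks.
In \emph{Convexity and Concentration}, pages 211--249. Springer, 2017. arXiv:1508.06025.

\end{thebibliography}

\end{document}
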